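\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\tor}{\mathbf{t}}
\newcommand{\wt}{\widetilde}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
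\numberwithin{equation}{section}

\begin{document}
\title{The veering polynomial and the whole Thurston norm ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the factorization of the veering polynomial, due to Landry, Minsky, and Taylor, to an identity that holds for every first Betti number and for every representation of the fundamental group over a commutative ring.

We then locate the Newton polytope. In every sufficiently deep finite regular cover the veering polynomial is nonzero, and its Newton polytope projects onto the sum of an explicit zonotope and an explicit rescaled translate of the dual Thurston norm ball. Thus a veering triangulation computes the Thurston norm of every class, and the polynomial of one cover detects the carried cone, the fibered faces, and layeredness. We also give a version for Dehn fillings, and an $L^2$ version that involves no choice of cover.
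\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The first veering triangulations were Agol's \emph{layered} triangulations of punctured pseudo-Anosov mapping tori \cite{Ago11}, and nonlayered ones were found soon afterwards \cite{HRST}. Let $\tau$ be a veering triangulation of $M$, and put $\pi=\pi_1(M)$ and $G=H_1(M)/\text{torsion}$. Landry, Minsky, and Taylor \cite{LMT} attached to $\tau$ a \define{veering polynomial} $V_\tau$ and a \define{taut polynomial} $\Theta_\tau$ in $\Z[G]$. For layered $\tau$, the second is McMullen's Teichm\"uller polynomial \cite{McM00}. They proved that $V_\tau$ is $\Theta_\tau$ times a product of explicit binomials, provided $G$ has rank at least two. They also proved that the classes carried by $\tau$ fill out the cone over one face $\mathbf F_\tau$ of the Thurston norm ball, where the norm is given by an Euler class $e_\tau$.

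To compute $\mathbf F_\tau$, and to decide whether $\tau$ is layered, they use the Perron polynomial $P_\Phi$ of a directed graph, of which $V_\tau$ is a homomorphic image. Terms can cancel on the way from $P_\Phi$ to $V_\tau$, and Parlak found infinitely many triangulations for which nothing is left \cite{ParVan}. This paper strengthens the results of \cite{LMT} in three ways.

$\bullet$ First, the factorization holds in every rank, with a correction in rank one that we determine. It comes from an identity between minors which is valid with arbitrary coefficients.

$\bullet$ Second, the cancellation stops being an obstacle in a finite cover. There the veering polynomial itself detects the face and layeredness, and it computes the Thurston norm on all of $H^1(M;\R)$.

$\bullet$ Third, the cover can be traded for twisted coefficients. Finite-dimensional coefficients handle Dehn fillings as well, and the regular representation gives a canonical invariant.

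Precise statements follow. The definitions are reviewed in Section~\ref{sec:background}.

\subsection{Factorization in every rank}
The dual graph $\Gamma$ of $\tau$ is an edge-disjoint union of directed cycles $c_1,\dots,c_r$, called \emph{$AB$-cycles}, with classes $g_1,\dots,g_r\in G$. Let $\omega\colon\pi\to\{\pm1\}$ be the edge-orientation homomorphism. Set
\[
\delta_\tau=\begin{cases} t-\omega(t)&\text{if $G=\langle t\rangle$ has rank one and $\omega$ factors through $G$,}\\ 1&\text{otherwise.}\end{cases}
\]
The polynomials $V_\tau$ and $\Theta_\tau$ are built from matrices $L$ and $L^\triangle$ over $\Z[\pi]$. Given a commutative ring $R$ and a representation $\rho\colon\pi\to\GL_k(R)$, let $V^\rho_\tau=\det\rho(L)$. Let $I^\rho$ be the ideal of maximal minors of $\rho(L^\triangle)$, and let $J^\rho$ be the zeroth Fitting ideal of the module of coinvariants $H_0(M;\omega\rho)$.

\begin{thm}[Factorization]\label{th:factor}
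For every veering triangulation $\tau$, up to a unit in $\Z[G]$,
\[
\delta_\tau\cdot V_\tau=\Theta_\tau\cdot\prod_{i=1}^r\bigl(1-\omega(c_i)g_i\bigr).
\]
More generally, for every $R$ and $\rho$ there is an equality of ideals
\[
V_\tau^\rho\cdot J^\rho=I^\rho\cdot\prod_{i=1}^r\det\bigl(I-\omega(c_i)\rho(c_i)\bigr).
\]
\end{thm}

In rank at least two the first formula is \cite[Theorem 6.1]{LMT}. In rank one, \cite[Remark 6.18]{LMT} leaves the correction undecided among $1$, $1-t$, and $1+t$.

\subsection{The Newton polytope}
Unlike $\Theta_\tau$, the polynomial $V_\tau$ has no unit ambiguity, so its Newton polytope has a definite position in $H_1(M;\R)$. We first find its center. A bar denotes the involution $g\mapsto g^{-1}$.

\begin{thm}[Symmetry]\label{th:sym}
The class $[\Gamma]$ has a square root $h\in G$, and $V_\tau=\pm h^3\,\overline{V_\tau}$.
\end{thm}

Let $x$ be the Thurston norm on $H^1(M;\R)$ and let $B^*_M\subset H_1(M;\R)$ be the unit ball of the dual norm. Writing homology additively, define the polytopes
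\[
\PP_\tau=\tfrac14[\Gamma]+\tfrac12B^*_M,\qquad \QQ_\tau=\PP_\tau+\sum_{i=1}^r[0,g_i].
\]
Since $e_\tau(\alpha)=-\frac12\alpha([\Gamma])$, every $\alpha\in H^1(M;\R)$ satisfies
\begin{equation}\label{eq:support}
-\min_{\QQ_\tau}\alpha=\tfrac12\bigl(x(\alpha)+e_\tau(\alpha)\bigr)+\sum_{i=1}^r\max\bigl(0,-\alpha(g_i)\bigr).
\end{equation}

\begin{thm}[The whole ball]\label{th:ball}
There is a finite cover $M_0\to M$ with the following property. Let $p\colon M'\to M$ be any regular cover of finite degree $d$ that factors through $M_0$, and let $\tau'$ be the lift of $\tau$. Then $V_{\tau'}\neq0$ and
\[
p_*\Newt(V_{\tau'})=d\cdot\QQ_\tau .
\]
Furthermore:
\begin{enumerate}[label=(\roman*)]
\item $p_*(\supp V_{\tau'})$ generates the cone of homology directions of $\tau$;
\item a class $\alpha$ that vanishes on no $g_i$ is fibered if and only if $p^*\alpha$ attains its minimum on $\supp V_{\tau'}$ at a single point;
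\item $\tau$ is layered if and only if the origin is a vertex of $\Newt(V_{\tau'})$.
\end{enumerate}
\end{thm}

By \eqref{eq:support}, this computes $x+e_\tau$ at every class, whereas \cite[Theorem 5.12]{LMT} describes its zero set. Items (i) and (iii) put a veering polynomial in the place of $P_\Phi$ in \cite[Lemma 5.14 and Theorem 5.15]{LMT}. Parlak's examples show that one cannot always take $M_0=M$.

\subsection{Twisted coefficients}
The next two results concern $\tau$ itself.

\begin{thm}[Dehn fillings]\label{th:fill}
Let $N$ be a hyperbolic manifold with $b_1(N)>0$, obtained by filling any set of cusps of $M$. Let $\mathcal C$ consist of the $AB$-cycles and the cores of the filling, and suppose that none of these is null-homotopic in $N$. Let $\psi\colon\pi\to H_1(N)/\text{torsion}$ be the natural map. Then there is a representation $\rho\colon\pi\to\GL_d(\C)$ with finite image such that, in $H_1(N;\R)$,
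\[
\Newt\bigl(V_\tau^{\rho\otimes\psi}\bigr)=d\cdot\Bigl(\tfrac34[\Gamma]+\tfrac12B^*_N+\sum_{\gamma\in\mathcal C}\bigl[-\tfrac12[\gamma],\tfrac12[\gamma]\bigr]\Bigr).
\]
For $N=M$ the hypotheses always hold, and the right side is $d\cdot\QQ_\tau$.
\end{thm}

For $\alpha\in H^1(M;\R)$, let $\VV_\tau(\alpha)$ be the Fuglede--Kadison determinant of the matrix obtained from $L$ by replacing each $\gamma\in\pi$ with $e^{-\alpha(\gamma)}\gamma$.

\begin{thm}[The $L^2$ determinant]\label{th:L2}
The function $\VV_\tau$ is everywhere positive, $\VV_\tau(0)=e^{\vol(M)/6\pi}$, and for every $\alpha$,
\[
\lim_{s\to+\infty}\frac{\log\VV_\tau(s\alpha)}{s}=-\min_{\QQ_\tau}\alpha .
\]
This limit vanishes exactly when $\alpha$ is carried by $\tau$.
\end{thm}

\subsection{Earlier work and remaining questions}
Parlak showed that $\Theta_\tau$ is the Alexander polynomial of $M$ twisted by $\omega$, and hence is symmetric up to an unspecified unit \cite{ParAlex}. Friedl and Vidussi used virtual fibering to show that twisted Alexander polynomials detect the Thurston norm \cite{FV}, and Section~\ref{sec:norm} follows their strategy. Together these results give the \emph{widths} of the Newton polytope of a suitably twisted taut polynomial. The statements above about $e_\tau$, the cone, and layeredness depend on the \emph{position} of the polytope, which is supplied by Theorem~\ref{th:sym}. Likewise, Theorem~\ref{th:L2} takes the volume from L\"uck--Schick \cite{LS} and the widths from Liu \cite{Liu}.

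Formulas resembling Theorem~\ref{th:factor} were proved by Garoufalidis and Yoon for Neumann--Zagier matrices of ordered triangulations, including twisted and $L^2$ versions \cite{GY}, and by Alfieri and Tsang for their anti-veering polynomial \cite{AT}. The bookkeeping of lifts in Section~\ref{sec:symmetry} is a computation with Turaev's Euler structures \cite{Tur02}.

We obtain no bound on the degree of $M_0$. We also do not know whether some cover satisfies $\Newt(V_{\tau'})=\QQ_{\tau'}$ before projecting.

\section{Background}\label{sec:background}
Manifolds are connected and oriented, and $M$ denotes the compact manifold obtained by truncating $\tau$. Its interior is hyperbolic \cite{HRST}. Numbered references to \cite{LMT} follow the arXiv version.

\subsection{Veering triangulations}
The faces of $\tau$ are cooriented. Each tetrahedron has two bottom faces, which meet in its \define{bottom edge}, and two top faces, which meet in its \define{top edge}. Each edge has one of two \emph{veers}, and these alternate around the other four edges of a tetrahedron. Every face is a bottom face of exactly one tetrahedron, and every edge is the bottom edge of exactly one tetrahedron. So there are $n$ tetrahedra, $2n$ faces, and $n$ edges.

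Let $C_3,C_2,C_1$ be the free abelian groups on the tetrahedra, faces, and edges of the lift $\wt\tau$ to the universal cover. Fix a lift of each tetrahedron. Call it, its bottom faces, and its bottom edge \define{preferred}. The preferred simplices are bases of the $C_j$ as left $\Z[\pi]$-modules.

For a face $f$, let $\varepsilon(f)$ be the bottom edge of the tetrahedron above $f$. Define $L^\triangle\colon C_2\to C_1$ and $L\colon C_1\to C_1$ by
\[
L^\triangle(f)=\varepsilon(f)-y-y',\qquad L(b)=b-b^+-s-s'.
\]
Here $y,y'$ are the other edges of $f$. The edge $b^+$ is the top edge of the tetrahedron with bottom edge $b$, and $s,s'$ are its two side edges whose veer differs from that of $b^+$. Over $\Z[G]$, we have $V_\tau=\det L$, and $\Theta_\tau$ is the gcd of the maximal minors of $L^\triangle$.

By \cite[Lemma 3.2 and Section 6.1]{LMT}, there is a permutation $A$ of the faces that takes the bottom faces of each tetrahedron to its top faces, and
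\begin{equation}\label{eq:AB}
L^\triangle\circ(I+A)=L\circ\varepsilon .
\end{equation}
This identity already holds in each abstract tetrahedron. The edges of the \define{dual graph} $\Gamma$ correspond to faces and are directed by the coorientation. The cycles of $A$ are the \define{$AB$-cycles}, so $[\Gamma]=\sum g_i$. No directed cycle of $\Gamma$ is null-homotopic \cite[Theorem 3.2]{SS}.

The $2$-complex $B$ dual to $\tau$ is a spine of $M$. It can be smoothed to a branched surface that meets each face $f$ in a train track whose large branch ends on $\varepsilon(f)$ \cite[Lemma 4.3]{LMT}. The homomorphism $\omega$ records whether a loop preserves the coorientation of this branched surface. If $c_i$ has length $k_i$, then $\omega(c_i)=(-1)^{k_i}$ by the proof of \cite[Lemma 5.6]{LMT}.

\subsubsection{Ladders}\label{sec:ladders}
The tips of the tetrahedra triangulate $\partial M$. A triangle is \define{upward} or \define{downward} according to whether it contains an end of the top or of the bottom edge of its tetrahedron. We call that end its \define{apex}. A side is \emph{lower} or \emph{upper} according to whether it lies in a bottom or a top face. Sides joining vertices of different veers are \define{rungs}, and the others are \define{pole edges}. The pole edges form disjoint essential circles, the \emph{poles}. These cut each torus into annuli, the \emph{ladders}, made alternately of upward and of downward triangles \cite[Observation 2.8]{FG}.

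The side opposite the apex is always a rung. Hence each triangle has one lower rung, one upper rung, and one pole edge. The pole edge contains the apex. It is an upper side of an upward triangle and a lower side of a downward one.

\subsection{Cones and the Thurston norm}
We identify $H_2(M,\partial M;\R)$ with $H^1(M;\R)$. A real class is \define{fibered} if it lies in the open cone over a fibered face. The \define{cone of homology directions} is generated by the directed cycles of $\Gamma$, and $\cone_2(\tau)$ is the cone of classes carried by $\tau$. The \emph{flow graph} $\Phi$ is the directed graph with adjacency matrix $I-L$. A \emph{multicycle} is a union of disjoint simple directed cycles.

\begin{theorem}[{\cite[Theorems 4.8, 5.1, 5.12, 5.15]{LMT}}]\label{th:LMT}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $V_\tau=1+\sum\pm[\sigma]$, summed over the nonempty multicycles $\sigma$ of $\Phi$. Each directed cycle of $\Phi$ is homotopic to a directed cycle of $\Gamma$.
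\item $\cone_2(\tau)$ is dual to the cone of homology directions. It is the zero set of $x+e_\tau$, and it is the cone over a possibly empty face $\mathbf F_\tau$.
\item $\tau$ is layered if and only if $\mathbf F_\tau$ is fibered, if and only if some class is positive on every directed cycle of $\Gamma$.
\end{enumerate}
\end{theorem}

The \define{width} of a polytope at $\alpha$ is the maximum of $\alpha$ on it minus the minimum. Newton polytopes add under multiplication of polynomials.

\begin{theorem}[McMullen {\cite{McM02}}, Friedl--Kim {\cite[Theorems 3.1, 3.2]{FK}}]\label{th:FK}
Let $N$ be a finite volume hyperbolic $3$-manifold with $b_1(N)\ge2$, and let $\Delta$ be its Alexander polynomial, possibly twisted by a homomorphism $\pi_1(N)\to\{\pm1\}$. If $\Delta\ne0$, the width of $\Newt(\Delta)$ at $\alpha$ is at most $x(\alpha)$. If $\alpha$ is fibered, then $\Delta\ne0$ and equality holds.
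\end{theorem}

By continuity, equality persists on the closure of a fibered cone. We also use that $x(p^*\alpha)=d\cdot x(\alpha)$ for a cover $p$ of degree $d$ \cite[Corollary 6.13]{Gab}.

\subsection{Torsion}
Let $\kappa\colon\pi\to\K^\times$ be a homomorphism to the units of a field. A finite CW pair over $M$, with a chosen lift of each cell, has a Reidemeister torsion in $\K/\pm1$. It is zero exactly when the twisted chain complex is not acyclic. We use the following standard properties \cite{Tur01}.
\begin{enumerate}[label=(T\arabic*)]
\item Translating the lift of a $j$-cell by $\gamma$ multiplies the torsion by $\kappa(\gamma)^{(-1)^j}$.
\item If a subcomplex $Y\subset X$ is acyclic, the torsion of $X$ is the product of those of $Y$ and $(X,Y)$.
\item Torsion is unchanged by subdivision, if each new cell is lifted into the lift of the cell containing it. It is unchanged by an elementary collapse of two cells with incident lifts.
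\item For a complex in degrees $3,2,1$, or $2,1,0$, the torsion is a maximal minor of $\partial_2$ divided by the complementary minor of the other boundary map, whenever the latter minor is nonzero.
\end{enumerate}

\section{Factoring the veering polynomial}\label{sec:factor}
In this section we prove Theorem~\ref{th:factor}. The idea is to extend $L^\triangle$ to a chain complex, and then to read \eqref{eq:AB} as a triangular decomposition.

\subsection{The chain complex}
Label the bottom faces of each tetrahedron $t$ equivariantly as $f_t$ and $f_t'$. Define $D\colon C_3\to C_2$ by
\[
D(t)=(I+A)(f_t-f'_t).
\]
Since $\varepsilon(f_t)=\varepsilon(f_t')$, equation \eqref{eq:AB} gives $L^\triangle D=0$. The next lemma is a chain-level form of Parlak's description of $\Theta_\tau$ \cite{ParAlex}.

\begin{lemma}\label{lem:complex}
The simplices of $\wt\tau$ can be oriented so that
\[
C_3\xrightarrow{\ D\ }C_2\xrightarrow{\ L^\triangle\ }C_1
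\]
is the cellular chain complex of $(\wt M,\partial\wt M)$, with the action of $\pi$ twisted by $\omega$.
\end{lemma}

\begin{proof}
Coorient the preimage of the branched surface $B$. Each edge of $\wt\tau$ crosses one sector, so this orients the edges. In a face $f$, the branch ending on $\varepsilon(f)$ splits smoothly into the other two. Hence $\varepsilon(f)$ is homotopic to the concatenation of the other two edges, and we can orient $f$ so that $\partial f=L^\triangle(f)$.

Now $D(t)$ is a cycle in the boundary of the abstract tetrahedron $t$, and each of the four faces has coefficient $\pm1$ in it. So we can orient $t$ so that $\partial t=D(t)$. A deck transformation $\gamma$ multiplies the orientations of edges by $\omega(\gamma)$. The same then holds for faces and tetrahedra, because $L^\triangle$ and $D$ are equivariant.
\end{proof}

\subsection{Complementary minors}
Apply a representation $\rho\colon\pi\to\GL_k(R)$ to all modules and maps, keeping their names. Put $V^{AB,\rho}=\det(I+A)$. The matrix $A$ has one cyclic block for each $AB$-cycle, so
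\begin{equation}\label{eq:VAB}
V^{AB,\rho}=\prod_i\det\bigl(I-(-1)^{k_i}\rho(c_i)\bigr)=\prod_i\det\bigl(I-\omega(c_i)\rho(c_i)\bigr).
\end{equation}
Let $S$ be a set of $nk$ of the $2nk$ basis vectors of $C_2$, and let $\mathrm{pr}_S$ be the projection onto their span. Write $D_S=\mathrm{pr}_S\circ D$, and let $L^\triangle_{S^c}$ be the restriction of $L^\triangle$ to the span of the remaining basis vectors.

\begin{lemma}[Minor identity]\label{lem:minors}
For every $S$,
\[
V^{AB,\rho}\cdot\det L^\triangle_{S^c}=\pm\, V^\rho_\tau\cdot\det D_S .
\]
\end{lemma}

\begin{proof}
Define $W\colon C_3\oplus C_1\to C_2$ by sending $t$ to $f_t-f'_t$, and the bottom edge of $t$ to $f_t$. Then $\det W=\pm1$. The map $U=(\mathrm{pr}_S,L^\triangle)\colon C_2\to R^S\oplus C_1$ is block triangular, with determinant $\pm\det L^\triangle_{S^c}$. By \eqref{eq:AB},
\begin{equation}\label{eq:block}
U\circ(I+A)\circ W=\begin{pmatrix}D_S&*\\0&L\end{pmatrix}.
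\end{equation}
Take determinants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:factor}]
As $S$ varies, the minors $\det L^\triangle_{S^c}$ generate $I^\rho$. The minors $\det D_S$ generate the zeroth Fitting ideal of the cokernel of the transpose of $D$. By Lemma~\ref{lem:complex} and Poincar\'e duality, this cokernel is
\[
H^3(M,\partial M;\omega\rho)\cong H_0(M;\omega\rho),
\]
so they generate $J^\rho$. Lemma~\ref{lem:minors} and \eqref{eq:VAB} now give the equality of ideals.

Next let $\rho$ be the natural map $\pi\to G\subset\Z[G]^\times$. Then $J^\rho$ is generated by the elements $[\gamma]-\omega(\gamma)$ for $\gamma\in\pi$. Since $\Z[G]$ is a UFD, it remains to show that their gcd is $\delta_\tau$. Note that $G$ is nontrivial, because $\partial M\neq\varnothing$.

Suppose $\omega$ does not factor through $G$. Then $J^\rho$ contains the prime $2$, and also an element $g\pm1$ with $g\neq1$. So the gcd is $1$. Suppose instead that $\omega$ factors through $G$. Then $J^\rho$ is generated by the elements $t_j-\omega(t_j)$ for a basis $\{t_j\}$ of $G$. Their gcd is $t-\omega(t)$ in rank one and $1$ in higher rank.
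\end{proof}

\begin{remark}
For the figure-eight knot complement and its sister, the edges of the infinite cyclic cover satisfy $b_j=2b_{j+2}+b_{j+3}$ and $tb_j=b_{j+2}$. In both cases
\[
V_\tau=(1-2t)^2-t^3=(1-t)(1-3t+t^2),\qquad \Theta_\tau=1-3t+t^2 .
\]
The corrections differ: $\delta_\tau=t-1$ for the first manifold and $\delta_\tau=t+1$ for the second. The products over $AB$-cycles are accordingly $(1-t)^2$ and $1-t^2$.
\end{remark}

\section{The center of symmetry}\label{sec:symmetry}
Here we prove Theorem~\ref{th:sym}, in the generality needed for Dehn fillings. Let $H$ be a finitely generated free abelian group, and let $\psi\colon\pi\to H$ be nontrivial on the group of each boundary torus. Let $\chi=\eta\psi$ for some $\eta\colon\pi\to\{\pm1\}$. All torsions in this section have coefficients $\kappa=\omega\chi$ in the fraction field of $\Z[H]$.

\begin{proposition}\label{prop:sym}
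There is $h\in H$ with $h^2=\psi([\Gamma])$. If $V^{AB,\chi}\ne0$, then $\tor=V_\tau^\chi/V^{AB,\chi}$ represents the torsion of $M$, and $\tor=\pm h\,\overline{\tor}$.
\end{proposition}

The plan is to compute the torsion of $M$ twice. The truncated triangulation gives $\tor$ and the dual spine gives $\overline\tor$. We then compare the lifts used in the two computations.

Let $X$ be the cell structure on $M$ formed by the truncated simplices and the cells of $\partial M$. Each cell of $\partial M$ is a tip of a simplex of $\tau$, and we lift it to the corresponding tip of the preferred lift.

\subsection{The boundary}
\begin{lemma}\label{lem:torus}
With these lifts, each component $T$ of $\partial M$ has torsion $\pm1$.
\end{lemma}

\begin{proof}
Group each triangle of $T$ with its lower sides and, if it is downward, with its apex. The groups partition the cells of $T$. Each group is lifted as a unit and has Euler characteristic zero. By (T1), we may therefore translate the groups so that they all lie in one plane covering $T$.

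The resulting based complex over $\Z[H_1(T)]$ is simple homotopy equivalent to that of the standard cell structure on a torus, up to a change of lifts. Hence there is $u\in H_1(T)$ such that the torsion is $\pm\kappa(u)$ for every nontrivial character $\kappa$ of $H_1(T)$. To show that $u$ is trivial, we compute over the fraction field of $\Z[H_1(T)]$.

We use Section~\ref{sec:ladders}. Direct each pole edge from the lower rung to the upper rung of an adjacent triangle. For the downward triangle above it, this direction leads away from the apex. For the upward triangle below it, it leads toward the apex. The two apexes differ, since two tetrahedra are never glued along a face so that the top edge of one is the bottom edge of the other \cite[Section 2.1]{LMT}. So the two directions agree. Consequently all poles, and all ladders traversed from lower to upper rungs, have the same class $\ell\ne1$.

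The initial vertex of a preferred pole edge is preferred. So the boundary matrix of a pole is, up to signs, the identity minus a cyclic shift, and its determinant is $\pm(1-\ell)$. Similarly, the lower rung of a preferred triangle is preferred. So the boundary matrix of a ladder, relative to its poles, has determinant $\pm(1-\ell)$. Each ladder thus contributes $1-\ell$ to the torsion, and each pole contributes $(1-\ell)^{-1}$. There are equally many of each, and (T2) finishes the proof.
\end{proof}

\subsection{Comparing lifts}
\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Since $\psi$ is nontrivial, $J^\chi\neq0$, and so some $\det D_S$ is nonzero. By Lemmas~\ref{lem:complex} and~\ref{lem:minors} and (T4), the pair $(X,\partial M)$ has torsion $\tor$. By Lemma~\ref{lem:torus} and (T2), so does $X$.

Lift each cell of $B$ to the dual of the preferred simplex. The boundary matrices of $B$ are then, up to signs, the conjugate transposes of those of $(X,\partial M)$. By (T4), $B$ has torsion $\overline\tor$.

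Let $B'$ be the part of the barycentric subdivision of $\tau$ spanned by the barycenters of edges, faces, and tetrahedra. Its $k$-simplices are the flags $\sigma_0<\dots<\sigma_k$ of such simplices. The complex $B'$ subdivides $B$, and a flag lies in the cell dual to $\sigma_0$. By (T3), $B'$ has torsion $\overline\tor$ if each flag is lifted so that $\sigma_0$ is preferred.

On the other hand, $M$ is the mapping cylinder of a simplicial map from the subdivided $\partial M$ to $B'$, and the cylinder subdivides $X$. Its cells are the flags, the simplices of $\partial M$, and the prisms over those simplices. A flag lies in $\sigma_k$. A boundary simplex and its prism are lifted according to the same simplex of $\tau$, so we may collapse the prisms. By (T3), $B'$ has torsion $\tor$ if each flag is lifted so that $\sigma_k$ is preferred.

Write $H$ additively. If a simplex $\sigma$ of $\wt\tau$ is the translate of a preferred simplex by $\gamma$, put $\theta(\sigma)=\psi(\gamma)$. By (T1), we have $\tor=\pm h\,\overline\tor$, where
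\[
h=\sum_{\text{flags}}(-1)^k\bigl(\theta(\sigma_0)-\theta(\sigma_k)\bigr).
\]
Sums are over $\pi$-orbits of flags. Let $e,f,t$ range over edges, faces, and tetrahedra, and set
\[
a=\sum_{e<f}\bigl(\theta(f)-\theta(e)\bigr),\quad b=\sum_{f<t}\bigl(\theta(t)-\theta(f)\bigr),\quad c=\sum_{e<t}\bigl(\theta(t)-\theta(e)\bigr).
\]
A flag $e<f$ extends to two full flags, a flag $f<t$ to three, and a flag $e<t$ to two. Summing $\theta(t)-\theta(e)$ over full flags in two ways gives $2c=2a+3b$. Therefore
\[
2h=2(a+b+c-2c)=-b .
\]
If $t^+$ and $t^-$ lie above and below $f$, then $\theta(f)=\theta(t^+)$. Hence
\[
-b=\sum_f\bigl(\theta(t^+)-\theta(t^-)\bigr)=\psi([\Gamma]).
\]
The computation of $h$ did not use that $V^{AB,\chi}\ne0$, so both claims follow.
\end{proof}

By \eqref{eq:VAB}, we have $V^{AB,\chi}=\pm h^2\,\overline{V^{AB,\chi}}$. If $V^{AB,\chi}=0$, then $V^\chi_\tau=0$ by Lemma~\ref{lem:minors}. So in all cases
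\begin{equation}\label{eq:sym}
V_\tau^\chi=\pm h^3\,\overline{V_\tau^\chi}.
\end{equation}
Every boundary torus has nonzero image in $H_1(M;\R)$. We may therefore take $\chi$ to be the natural map to $G$, which proves Theorem~\ref{th:sym}.

\section{Newton polytopes and the Thurston norm}\label{sec:norm}
We now prove Theorem~\ref{th:ball}. After choosing the covers, we identify the polytope and then read off the cone and the fibered faces.

\subsection{Deep covers}
The group of a finite volume hyperbolic $3$-manifold is virtually RFRS \cite{Ago08,Ago13,Wise}. That is, it has finite index subgroups $\pi_0\supset\pi_1\supset\cdots$ with trivial intersection, such that $\pi_{j+1}$ contains the kernel of $\pi_j\to H_1(\pi_j;\R)$. By \cite[Theorem 5.1]{Ago08}, every nonzero integral class then pulls back, in some finite cover, into the closure of a fibered cone.

\begin{lemma}\label{lem:deep}
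Let $N$ be a finite volume hyperbolic $3$-manifold with $b_1(N)>0$, and let $\mathcal C$ be a finite set of essential loops. There is a finite cover $N_0$ such that every finite regular cover $p\colon N'\to N$ factoring through $N_0$ has these properties:
\begin{enumerate}
\item $b_1(N')\ge2$;
\item each closed lift of a positive power of a loop in $\mathcal C$ is nonzero in $H_1(N';\R)$;
\item for each $\alpha\in H^1(N;\R)$, the class $p^*\alpha$ lies in the closure of a fibered cone.
\end{enumerate}
\end{lemma}

\begin{proof}
Each property passes to further covers, so we may arrange them one at a time.

If every $\pi_j$ had first Betti number at most one, then by induction each would contain the kernel of $\pi_0\to H_1(\pi_0;\R)$. Then $\pi_0$ would be cyclic, which is false. This gives (1).

A loop in $\mathcal C$ has infinite order, so a power of it lies in $\pi_j\smallsetminus\pi_{j+1}$ for some $j$. That power is nonzero in $H_1(\pi_j;\R)$. In a regular cover below $\pi_j$, the same holds for every lift, and (2) follows.

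For (3), choose an integral class interior to each top-dimensional cone of $N$. Pass to a cover in which all of these pull back into closed fibered cones. Such a cone is the zero set of $x-w$, for a linear function $w\le x$. On the pullback of a top-dimensional cone of $N$, the function $x-w$ is linear and nonnegative. So if it vanishes at an interior point, it vanishes throughout.
\end{proof}

Apply the lemma to $M$ and its $AB$-cycles to obtain $M_0$, and let $p\colon M'\to M$ be as in Theorem~\ref{th:ball}. The $AB$-cycles of $\tau'$ are the components of the preimages of those of $\tau$. By (2), their classes $g'_j$ are nontrivial. So the product $V^{AB}_{\tau'}$ in \eqref{eq:VAB} is nonzero, with Newton polytope $Z'=\sum_j[0,g'_j]$, and
\begin{equation}\label{eq:zonotope}
p_*Z'=d\sum_i[0,g_i].
\end{equation}
Put $\tor'=V_{\tau'}/V^{AB}_{\tau'}$. By (1) and Theorem~\ref{th:factor}, this equals $\Theta_{\tau'}$ up to a unit. It is therefore the $\omega$-twisted Alexander polynomial of $M'$ \cite[Theorem 5.7]{ParAlex}. It is nonzero by (3) and Theorem~\ref{th:FK}. Let $K=\Newt(\tor')$, so that $\Newt(V_{\tau'})=K+Z'$.

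\subsection{The polytope}
Each fibered cone $C$ of $M'$ determines a vertex $v_C$ of $\PP_{\tau'}$. It is the unique point at which the classes of $C$ attain their minimum.

\begin{lemma}\label{lem:K}
The polytope $K$ lies in $\PP_{\tau'}$ and contains every $v_C$. Moreover, $p_*K=d\cdot\PP_\tau$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the dual graph of $\tau'$. By Proposition~\ref{prop:sym}, $K$ is centrally symmetric about $\frac14[\Gamma']$. So Theorem~\ref{th:FK} gives, for each $\beta\in H^1(M';\R)$,
\[
\min_K\beta\ \ge\ \tfrac14\beta([\Gamma'])-\tfrac12x(\beta)=\min_{\PP_{\tau'}}\beta,
\]
with equality on closed fibered cones. This proves the first sentence. By Lemma~\ref{lem:deep}(3), equality holds for every $\beta=p^*\alpha$. In that case the right side is $d\cdot\min_{\PP_\tau}\alpha$.
\end{proof}

\begin{lemma}\label{lem:fibered}
A class $\alpha\in H^1(M;\R)$ is fibered if and only if $p^*\alpha$ attains its minimum on $K$ at a single point.
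\end{lemma}

\begin{proof}
If $\alpha$ is fibered, then $p^*\alpha$ lies in a fibered cone $C$. By Lemma~\ref{lem:K}, its minimum on $K$ is attained only at $v_C$.

Conversely, suppose the minimum is attained at a single point. Choose a fibered cone $C$ whose closure contains $p^*\alpha$. By Lemma~\ref{lem:K}, the point is $v_C$. The deck group preserves $K$ and $p^*\alpha$, so it fixes $v_C$ and preserves $C$. Summing the translates of an integral class in $C$ yields an integral $\beta\in H^1(M)$ with $p^*\beta\in C$. The kernel of $\beta$ contains the finitely generated kernel of $p^*\beta$ with finite index. So $\beta$ is fibered, by Stallings' fibration theorem.

Since $p_*K=d\cdot\PP_\tau$, both $\alpha$ and $\beta$ attain their minimum on $\PP_\tau$ only at $p_*v_C/d$. They therefore lie in the same open top-dimensional cone, and $\alpha$ is fibered.
\end{proof}

\begin{lemma}\label{lem:carried}
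For every $\alpha$ we have $\min_{\QQ_\tau}\alpha\le0$, with equality exactly when $\alpha\in\cone_2(\tau)$.
\end{lemma}

\begin{proof}
By \eqref{eq:support} and Theorem~\ref{th:LMT}(b), it suffices to know that $u=x+e_\tau$ is nonnegative. We check this in $M'$, where $b_1\ge2$. The zero set of $u$ is a convex cone, and $u(\beta)+u(-\beta)>0$ for $\beta\ne0$.

Suppose $u(\alpha)<0$, and choose a plane through $\alpha$. In it, $u$ has a zero on each of the two half-circles from $\alpha$ to $-\alpha$. These zeros are not antipodal, so the cone they span contains $\alpha$ or $-\alpha$. But $u$ vanishes on that cone, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ball}]
Lemma~\ref{lem:K} and \eqref{eq:zonotope} give $p_*\Newt(V_{\tau'})=d\cdot\QQ_\tau$.

For (i), Lemma~\ref{lem:carried} says that the cone generated by $\QQ_\tau$ has dual cone $\cone_2(\tau)$. Now apply Theorem~\ref{th:LMT}(b).

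For (ii), the class $p^*\alpha$ vanishes on no $g'_j$, so it has a unique minimum on $Z'$. It therefore has a unique minimum on $K+Z'$ exactly when it has one on $K$. Now apply Lemma~\ref{lem:fibered}.

For (iii), suppose first that $\tau$ is layered. Take a class that is positive on the directed cycles of $\Gamma$. Its pullback is positive on those of $\Gamma'$. By Theorem~\ref{th:LMT}(a), the origin is then a vertex of $\Newt(V_{\tau'})$.

Conversely, suppose the origin is a vertex. Choose a class that is positive on the rest of $\Newt(V_{\tau'})$, and average it over the deck group. The result is a class $p^*\alpha$ with the same property. It has a unique minimum on $K$, so $\alpha$ is fibered by Lemma~\ref{lem:fibered}. Its minimum on $\Newt(V_{\tau'})$ is zero, so $\alpha\in\cone_2(\tau)$ by Lemma~\ref{lem:carried}. Hence $\mathbf F_\tau$ is a fibered face, and $\tau$ is layered by Theorem~\ref{th:LMT}(c).
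\end{proof}

As a consequence, the flow graph of $\tau$ bounds the norm of every class, with no cover in the statement.

\begin{corollary}
Let $\sigma$ range over the possibly empty multicycles of $\Phi$. For every $\alpha$,
\[
x(\alpha)\le-e_\tau(\alpha)+2\max_\sigma\bigl(-\alpha([\sigma])\bigr)-2\sum_i\max\bigl(0,-\alpha(g_i)\bigr).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{th:LMT}(a), each element of $\supp V_{\tau'}$ is the class of a multicycle in the flow graph of $\tau'$. Its projection to $\Phi$ passes through each vertex at most $d$ times. Add trivial loops to make this exactly $d$ times. By K\"onig's theorem the result splits into $d$ permutations of the vertices, so the projection is a sum of $d$ multicycles. Thus $\QQ_\tau$ lies in the convex hull of the classes $[\sigma]$, and \eqref{eq:support} gives the inequality.
\end{proof}

\section{Twisted coefficients}\label{sec:twisted}
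Throughout this section the triangulation is an arbitrary veering triangulation $\tau$ of $M$, and we change the coefficients of $L$.

\subsection{The case of Dehn fillings}
\begin{proof}[Proof of Theorem~\ref{th:fill}]
Apply Lemma~\ref{lem:deep} to $N$ and $\mathcal C$, obtaining $p\colon N'\to N$ of degree $d$. Let $M'=p^{-1}(M)$. It is connected, because $\pi\to\pi_1(N)$ is onto. Let $\tau'$ be the lifted triangulation and let $\mathcal C'$ be the set of components of the preimage of $\mathcal C$. Let $\psi'\colon\pi_1(M')\to H=H_1(N')/\text{torsion}$ be the natural map. It is nontrivial on each member of $\mathcal C'$ and on each boundary torus of $M'$.

Put $\chi=\omega\psi'$ and $Y=V^{\chi}_{\tau'}$. By Proposition~\ref{prop:sym}, the quotient $Y/V^{AB,\chi}$ is the torsion of $M'$ with coefficients $\psi'$. Filling in a solid torus with core $\ell$ divides this torsion by $1-[\ell]$, up to a unit. Since $b_1(N')\ge2$, the torsion of $N'$ is its Alexander polynomial $\Delta_{N'}$ \cite{Tur01}. Hence, up to a unit,
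\[
Y=\Delta_{N'}\cdot\prod_{\gamma\in\mathcal C'}\bigl(1-[\gamma]\bigr).
\]
By Theorem~\ref{th:FK} and Lemma~\ref{lem:deep}(3), $Y\ne0$, and the width of $\Newt(Y)$ at $p^*\alpha$ is
\[
d\Bigl(x_N(\alpha)+\sum_{\gamma\in\mathcal C}|\alpha([\gamma])|\Bigr).
\]
By \eqref{eq:sym}, $p_*\Newt(Y)$ is centrally symmetric about $\frac34d[\Gamma]$. A centrally symmetric polytope is determined by its center and its widths. So $p_*\Newt(Y)$ is the polytope in the statement.

It remains to descend to $M$. Group the terms of $Y$ by their images under $p_*$. This gives finitely many nonzero Laurent polynomials. Finite order characters of $H$ are Zariski dense, so one of them, $\xi$, is a zero of none of these polynomials. The substitution $g\mapsto\xi(g)\,p_*g$ then takes $Y$ to a polynomial with Newton polytope $p_*\Newt(Y)$.

Let $\rho$ be the representation of $\pi$ induced from the character $\omega\cdot(\xi\circ\psi')$ of $\pi_1(M')$. It has dimension $d$ and finite image. The map $L$ for $\tau'$ is the map $L$ for $\tau$ with scalars restricted to $\Z[\pi_1(M')]$. So the polynomial just constructed is $V_\tau^{\rho\otimes\psi}$.

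When $N=M$, the $AB$-cycles are essential because they are directed cycles of $\Gamma$. The polytope is then $d\cdot\QQ_\tau$, since $\sum g_i=[\Gamma]$.
\end{proof}

\subsection{The regular representation}
For a square matrix $X$ over $\C[\pi]$, let $\det_\pi X$ be its regular Fuglede--Kadison determinant. It is multiplicative, both for products and for block triangular matrices. It is invariant under adjoints, and under the substitution $\gamma\mapsto\omega(\gamma)\gamma$. If $\gamma$ has infinite order, then $\det_\pi(1-z\gamma)=\max(1,|z|)$. See \cite[Chapter 3]{Luck} and \cite{DFL}. Write $X_\alpha$ for the result of the substitution $\gamma\mapsto e^{-\alpha(\gamma)}\gamma$, so that $\VV_\tau(\alpha)=\det_\pi L_\alpha$.

We need two facts about the $L^2$-Alexander torsion $\tau^{(2)}(M,\alpha)(t)$ of \cite{DFL}. Its value at $t=1$ is $e^{\vol(M)/6\pi}$ \cite{LS}. By \cite[Theorem 1.2]{Liu}, it is positive, and it is asymptotic to multiples of $t^{d_+}$ and $t^{d_-}$ as $t\to\infty$ and $t\to0$, where $d_+-d_-=x(\alpha)$.

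\begin{proof}[Proof of Theorem~\ref{th:L2}]
Let $S$ consist of the faces dual to an embedded directed cycle $c$ of $\Gamma$, together with those dual to a forest joining the other vertices to $c$. Then $|S|=n$. The matrix $D_S$ is block triangular, with monomials and one cyclic block on the diagonal. Since $c$ has infinite order, $\det_\pi(D_S)_\alpha>0$. Put
\[
\tor^{(2)}(\alpha)=\frac{\det_\pi(L^\triangle_{S^c})_\alpha}{\det_\pi(D_S)_\alpha}.
\]
The identity \eqref{eq:block} holds over $\Z[\pi]$. It gives
\begin{equation}\label{eq:L2factor}
\VV_\tau(\alpha)=\tor^{(2)}(\alpha)\cdot\prod_i\max\bigl(1,e^{-\alpha(g_i)}\bigr).
\end{equation}
By Lemma~\ref{lem:complex}, the adjoints of $L^\triangle$ and $D$ are the boundary maps of the spine $B$, up to the twist by $\omega$. The $L^2$ form of (T4) \cite[Section 3]{DFL} then shows that $t\mapsto\tor^{(2)}\bigl((\log t)\alpha\bigr)$ represents $\tau^{(2)}(M,\alpha)$. With \eqref{eq:L2factor}, this proves positivity and the volume formula.

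Properties (T1)--(T3) also hold for $L^2$-torsion, with $e^{-\alpha(\gamma)}$ in place of $\kappa(\gamma)$; see \cite[Chapter 3]{Luck} and \cite[Sections 3--4]{DFL}. In Lemma~\ref{lem:torus}, each pole and each ladder now has determinant $\max(1,e^{-\alpha(\ell)})$, so each boundary torus has torsion $1$. Conjugate transposition replaces $\alpha$ by $-\alpha$. The proof of Proposition~\ref{prop:sym} therefore gives
\[
\tor^{(2)}(\alpha)=e^{-\alpha([\Gamma])/2}\;\tor^{(2)}(-\alpha).
\]
Hence $d_++d_-=e_\tau(\alpha)$ for our representative, and so $d_+=\frac12(x(\alpha)+e_\tau(\alpha))$. The limit formula follows from \eqref{eq:L2factor} and \eqref{eq:support}. The last sentence of the theorem is Lemma~\ref{lem:carried}.
\end{proof}

\end{document}
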